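\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ba}{\mathbf{a}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp local boundedness and continuity for the DSW equation]{Sharp local boundedness and continuity of weak solutions to the Diffusive Wave Approximation of the Shallow Water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35D30, 35K65}
\keywords{local boundedness, H\"older continuity, doubly nonlinear parabolic equations}

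\begin{abstract}
We prove that, for all $\alpha,\gamma>0$, weak solutions to
$$\partial_t u-\nabla\cdot((u-z)^\alpha|\nabla u|^{\gamma-1}\nabla u)=f$$
are locally bounded if the land elevation $z$ is locally bounded and the source $f$ lies in a critical Lorentz space. Extra integrability of the solution is required only for very fast diffusion. All three conditions are optimal, and no norm of $\nabla z$ enters the estimate. We also show that a H\"older continuous bed and a slightly better source give H\"older continuous solutions for exactly those parameters for which solutions over a flat bed are continuous. This includes the friction laws of Manning and Ch\'ezy.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the diffusive wave approximation of the shallow water equations (DSW),
\begin{equation}\label{DSW}
\partial_t u-\nabla\cdot\big((u-z)^\alpha|\nabla u|^{\gamma-1}\nabla u\big)=f\quad\text{in }\Omega_T:=\Omega\times(0,T),
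\end{equation}
where $\Omega\subset\R^n$ is open and bounded, $n\ge2$ and $\alpha,\gamma>0$. The unknown $u\ge z$ is the level of water running over a bed of elevation $z=z(x)$, and $f$ models gains and losses of water. In hydrology $n=2$ and $\gamma=\frac12$, with $\alpha=\frac53$ for Manning's law and $\alpha=\frac32$ for Ch\'ezy's law; see \cite{ASD}. Values $\gamma>1$ occur in models of glaciers.

The regularity theory for a non-flat bed began with Singer and Vestberg \cite{SV}. They proved local boundedness for $\gamma<1<\alpha+\gamma$, assuming that
\begin{equation}\label{old}
f\in L^{\frac{\gamma+1}{\gamma}\sigma}(\Omega_T),\qquad z\in W^{1,\frac{(\alpha+\gamma)(\gamma+1)}{\gamma}\sigma}(\Omega)\qquad\text{for some }\sigma>\tfrac{n+\gamma+1}{\gamma+1}.
\end{equation}
In \cite{SV2} they obtained H\"older continuity for $\gamma>1$. B\"ogelein, Dietrich and Vestberg \cite{BDV} constructed bounded solutions under \eqref{old}, and noted that the restriction $\gamma<1$ in \cite{SV} is inessential. To our knowledge \eqref{old} has not been weakened since, and continuity over a non-flat bed has remained open in the hydrological range $\gamma<1$.

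Here we find the optimal conditions for local boundedness, for all $\alpha$ and $\gamma$. For Manning's law, \eqref{old} asks for $f\in L^s$ with $s>7$ and $\nabla z\in L^s$ with $s>\frac{91}6$. We need only $f_+\in L^{\frac73,\frac75}$ and $z\in L^\infty$. We then reduce the question of continuity to the case of a flat bed. As a consequence, for the laws of Manning and Ch\'ezy every weak solution in the sense of \cite{SV} is locally H\"older continuous, with no further hypothesis.

Much more is known for $z=0$. Local boundedness for fast diffusion is treated in \cite{BDGLS}, and limiting integrability exponents in \cite{CHSS}. Potential estimates, which reach borderline classes of sources, were proved for the degenerate $p$-Laplacian in \cite{LSS} and for doubly degenerate equations in \cite{St}. The H\"older theory was recently extended to its critical exponents in \cite{CHSL}. We recall it in Theorem \ref{flat}.

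Let us describe the method. In \cite{SV} the equation is tested with functions of the depth $u-z$, which produces terms containing $\nabla z$. We test with functions of the water level $u$ instead. This needs justification, because $u$ need not have a weak gradient near the dry set, but it gives an energy identity in which $\nabla z$ does not appear. To reach the critical space for $f$ we run a De Giorgi iteration whose level increments are adapted to $f$, an idea that goes back to Kilpel\"ainen and Mal\'y \cite{KM}. Continuity follows from a compactness argument in the spirit of Caffarelli \cite{Ca}.

Section \ref{setting} contains the results and Section \ref{prelim} the tools. The energy estimates are derived in Section \ref{energy}. Boundedness and continuity are proved in Sections \ref{bounded} and \ref{continuity}, and Section \ref{optimal} is devoted to counterexamples.

\section{Setting and main results}\label{setting}

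Throughout we write $v:=u-z$ and
$$
p:=\gamma+1,\quad m:=\alpha+\gamma,\quad \beta:=\frac m\gamma,\quad q:=\frac{n+p}{p},\quad \ell:=\frac{n+p}{n\gamma+p},\quad \lambda_S:=n(m-1)+pS.
$$
Slow diffusion means $m>1$. With $\ba(\xi):=|\xi|^{p-2}\xi$, the vector field in \eqref{DSW} is formally equal to
$$
A:=\ba\big(\beta^{-1}\nabla v^\beta+v^{\beta-1}\nabla z\big).
$$

\begin{defin}\label{def}
Let $z\in W^{1,p}_\loc(\Omega)$ and $f\in L^1_\loc(\Omega_T)$. A function $u\ge z$ is a weak solution to \eqref{DSW} if $v^\beta\in L^p_\loc(0,T;W^{1,p}_\loc(\Omega))$, $v^{\beta-1}\nabla z\in L^p_\loc(\Omega_T)$, and $\partial_tu-\nabla\cdot A=f$ in the sense of distributions.
\end{defin}

The Sobolev regularity of $z$ serves only to give a meaning to $A$. By H\"older's inequality, the definition includes the solutions of \cite[Definition 2.1]{SV}, where it is always assumed that
\begin{equation}\label{standing}
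f\in L^{p'}(\Omega_T)\quad\text{and}\quad z\in W^{1,\beta p}(\Omega).
\end{equation}

We measure the source in the Lorentz space $L^{q,\ell}$, defined through the decreasing rearrangement $f^*$ of $|f|$ by
$$
\|f\|_{L^{q,\ell}}^\ell:=\int_0^\infty\big(y^{1/q}f^*(y)\big)^\ell\,\frac{\mathrm{d}y}{y}.
$$
On bounded sets $L^\sigma\subset L^{q,\ell}\subset L^q$ for every $\sigma>q$. For a cylinder $Q=Q_{\rho,\theta}:=B_\rho(x_o)\times(t_o-\theta,t_o+\theta)$ we put $\frac12Q:=Q_{\rho/2,\theta/2}$. We call an exponent $S$ \emph{admissible} if $S\ge\max\{\beta+1,\beta p\}$ and $\lambda_S\ge0$.

\begin{theo}\label{main}
Let $\alpha,\gamma>0$, and let $u$ be a weak solution to \eqref{DSW} with
$$
z\in L^\infty_\loc(\Omega)\quad\text{and}\quad f_+\in L^{q,\ell}_\loc(\Omega_T).
$$
If $\lambda_{\beta+1}<0$, assume also that $v\in L^{S}_\loc(\Omega_T)$ for some $S$ with $\lambda_S\ge0$. Then $u$ and $v$ are locally bounded. Moreover, for every admissible $S$ with $\lambda_S>0$ and every $Q=Q_{\rho,\theta}\Subset\Omega_T$,
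\begin{equation}\label{estimate}
\begin{aligned}
\sup_{\frac12Q}v\le{}& c\Big[\frac1{\rho^{n+p}}\iint_Qv^S\d x\d t\Big]^{\frac1{S+1-m}}+c\Big[\frac1{\theta^{q}}\iint_Qv^S\d x\d t\Big]^{\frac p{\lambda_S}}\\
&+c\osc_{B_\rho}z+c\,\|f_+\|_{L^{q,\ell}(Q)}^{\frac{n+p}{nm+p}},
\end{aligned}
\end{equation}
where $c$ depends only on $n$, $\alpha$, $\gamma$ and $S$.
\end{theo}

The extra assumption on $v$ is never needed if $m\ge1$ or $n=2$. To compare with \cite{SV}, take $m>1$, $S=\beta p$ and $\theta=\rho^{(\beta+1)/\beta}$. The second term in \eqref{estimate} is then a weighted geometric mean of the first one and $\rho^{1/\beta}$, so that
$$
\sup_{\frac12Q}v\le c\Big[\frac1{\rho^{n+p}}\iint_Qv^{\beta p}\d x\d t\Big]^{\frac1{\beta+1}}+c\rho^{\frac1\beta}+c\osc_{B_\rho}z+c\,\|f_+\|_{L^{q,\ell}(Q)}^{\frac{n+p}{nm+p}}.
$$
This contains the estimate of \cite[Theorem 2.2]{SV}.

For the second result, consider the following property of the parameters $n,\alpha,\gamma$:
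\begin{equation}\label{F}
\text{every bounded weak solution with $z=0$ and $f=0$ is continuous.}\tag{F}
\end{equation}
Continuity always refers to a suitable representative.

\begin{theo}\label{main2}
Assume \eqref{F}, which is the case if $m\le1$ or $\gamma\ge\frac{n-1}{n+1}$. Let $u$ be a locally bounded weak solution to \eqref{DSW}.
\begin{enumerate}
\item[(i)] If $z$ is continuous and $f\in L^{q,\ell}_\loc(\Omega_T)$, then $u$ is continuous.
\item[(ii)] If $z\in C^{0,\kappa}_\loc(\Omega)$ and $f\in L^\sigma_\loc(\Omega_T)$ with $\kappa>0$ and $\sigma>q$, then $u$ is locally H\"older continuous, with an exponent depending only on $n,\alpha,\gamma,\kappa,\sigma$.
\end{enumerate}
\end{theo}

In the setting of \cite{SV} we can now say exactly when \eqref{old} may be omitted altogether.

\begin{cor}\label{physical}
Let $m>1$. All weak solutions with data satisfying \eqref{standing} are locally bounded if and only if $(n-1)\gamma<1$. If $n=2$ and $\frac13\le\gamma<1$, they are all locally H\"older continuous.
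\end{cor}

\begin{proof}
The inequalities $(n-1)\gamma<1$, $p'>n$ and $p'>q$ are equivalent. If they hold, then $\beta p=mp'>n$, so $z$ is locally H\"older continuous and the two theorems apply. If they fail, then $L^q\subset L^{p'}$ locally, and Example \ref{exf} gives an unbounded solution.
\end{proof}

\begin{rem}
Examples \ref{exz}--\ref{exS} show that the conditions on $z$, $f$ and $S$ in Theorem \ref{main} are optimal. For continuity, one range of parameters remains open. Let $\gamma<\frac{n-1}{n+1}$ and set
\begin{equation}\label{mstar}
\mu:=\frac{p}{1-\gamma}<n,\qquad m_*:=\frac{n-p}{n-\mu}>1.
\end{equation}
Property \eqref{F} fails for $m=m_*$ by \cite[Theorem 1.2]{CHSL}, and we show in Example \ref{exF} that it fails for all $m>m_*$. We do not know whether it holds for $1<m<m_*$. Theorem \ref{main2} reduces that case to the flat equation but does not decide it.
\end{rem}

\section{Preliminaries}\label{prelim}

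\subsection{Notation}
Suprema and oscillations are essential ones, and we often omit $\mathrm{d}x\,\mathrm{d}t$. We set
$$
Du:=\beta^{-1}v^{1-\beta}\nabla v^\beta+\nabla z\ \text{ on }\{v>0\},\qquad Du:=0\ \text{ on }\{v=0\}.
$$
Then $A=v^\alpha\ba(Du)\in L^{p'}_\loc$, and $A=0$ a.e.\ on $\{v=0\}$. For $\delta>0$, the function $\max\{v,\delta\}$ is a Lipschitz function of $v^\beta$. Hence
\begin{equation}\label{udelta}
u_\delta:=\max\{v,\delta\}+z\in L^p_\loc(0,T;W^{1,p}_\loc),\qquad \nabla u_\delta=\begin{cases}Du&\text{on }\{v>\delta\},\\ \nabla z&\text{on }\{v\le\delta\}.\end{cases}
\end{equation}
If $k\ge\delta+\sup z$, then $\max\{u,k\}=\max\{u_\delta,k\}$. So $\max\{u,k\}$ has the weak gradient $\chi_{\{u>k\}}Du$ for every $k>\sup z$.

For $k,\rho>0$ and $k_o\in\R$, the function
\begin{equation}\label{scaling}
\tilde u(x,t):=k^{-1}\big(u(x_o+\rho x,\,t_o+k^{1-m}\rho^pt)-k_o\big)
\end{equation}
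is again a weak solution. Its bed is $k^{-1}(z(x_o+\rho x)-k_o)$, and on corresponding sets its source $\tilde f$ satisfies
\begin{equation}\label{scalingf}
\|\tilde f\|_{L^{q,\ell}}=k^{-\frac{nm+p}{n+p}}\|f\|_{L^{q,\ell}},\qquad \|\tilde f\|_{L^\sigma}=k^{-m+\frac{m-1}\sigma}\rho^{p-\frac{n+p}\sigma}\|f\|_{L^\sigma}.
\end{equation}

\subsection{Auxiliary tools}
We begin with the parabolic Sobolev inequality \cite[Ch.~I, Proposition 3.1]{DB}. Note that $q'=1+\frac pn$.

\begin{lem}\label{sobolev}
Let $a\ge1$ and let $\phi\in L^p(t_1,t_2;W^{1,p}_0(B))$ be nonnegative and bounded. Then
$$
\iint\phi^{p+\frac{ap}n}\le c(n,p,a)\Big[\sup_t\int_B\phi^a\d x\Big]^{\frac pn}\iint|\nabla\phi|^p.
$$
\end{lem}

The next lemma is a discrete Hardy inequality.

\begin{lem}\label{hardy}
Let $1\le b<q$, $0<\eta<1$, $y_0>0$ and $y_j=y_0\eta^j$. For $F\in L^{q,\ell}$ put
$$
F_j:=y_j^{\frac1q-\frac1b}\Big[\int_0^{y_j}F^*(y)^b\d y\Big]^{\frac1b}.
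$$
Then $\sum_{j\ge0}F_j^\ell\le c\|F\|_{L^{q,\ell}}^\ell$, where $c=c(b,q,\ell,\eta)$.
\end{lem}

\begin{proof}
Let $\phi_i:=y_i^{1/q}F^*(y_i)$. Since $F^*$ is nonincreasing,
$$
\sum_i\phi_i^\ell\le c\|F\|^\ell_{L^{q,\ell}}\quad\text{and}\quad F_j\le c\sum_{i>j}\eta^{(i-j)(\frac1b-\frac1q)}\phi_i.
$$
Convolution with a decaying geometric sequence is bounded on $\ell$-summable sequences. This follows from Young's inequality if $\ell\ge1$, and from the subadditivity of $y\mapsto y^\ell$ if $\ell<1$.
\end{proof}

The following two known results are used only for Theorem \ref{main2}. If $z=0$ and $f=0$, then $w=u^\beta\in L^p_\loc(0,T;W^{1,p}_\loc)$ solves $\partial_tw^{1/\beta}=\beta^{-\gamma}\Delta_pw$.

\begin{theo}\label{flat}
If $m\le1$ or $p\ge\frac{2n}{n+1}$, then bounded nonnegative weak solutions of this equation are locally H\"older continuous. In particular \eqref{F} holds.
\end{theo}

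This is proved in \cite{BDL} for $m=1$, in \cite{LS} for $m<1$, in \cite{DF} for $p=2$ and in \cite{BDLS} for $p>2$. For $m>1$ and $\frac{2n}{n+1}<p<2$ it is due to \cite{CHSSY,Sk}, and the endpoint is \cite[Theorem 1.1]{CHSL}. See \cite[Section 1]{CHSL} for an overview, and Remark 1.4 there for the continuity in time that some definitions presuppose.

\begin{theo}[{\cite[Ch.~III and IV, Theorem 1.1]{DB}}, and \cite{LSU} for $p=2$]\label{plaplace}
Let $w$ be a weak solution to $\partial_tw-\nabla\cdot(a(x,t)\ba(\nabla w))=f$ in $Q_{\delta,\delta}$, where $a$ is measurable and $\Lambda^{-1}\le a\le\Lambda$. Assume that $|w|\le1$ and $\|f\|_{L^\sigma}\le1$ with $\sigma>q$. Then $\osc_{Q_{s,s}}w\le cs^{\kappa_1}$ for $0<s\le\delta$, where $c,\kappa_1>0$ depend only on $n,p,\Lambda,\sigma,\delta$.
\end{theo}

\subsection{Testing with the water level}
We need a chain rule of the type introduced in \cite{AL}.

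\begin{lem}\label{chain}
Let $u,f\in L^1_\loc$ and $A\in L^{p'}_\loc$ satisfy $\partial_tu-\nabla\cdot A=f$. Let $g(x,s)$ be a bounded Carath\'eodory function, nondecreasing in $s$, such that $g(x,u)\in L^p_\loc(0,T;W^{1,p}_\loc)$. Put $G(x,s)=\int_0^sg(x,s')\d s'$. Then for every Lipschitz function $\varphi\ge0$ with compact support,
$$
\iint A\cdot\nabla\big(g(x,u)\varphi\big)=\iint G(x,u)\,\partial_t\varphi+f\,g(x,u)\,\varphi.
$$
\end{lem}

\begin{proof}
For small $\tau\neq0$ let $A_\tau$ and $f_\tau$ denote the averages of $A$ and $f$ over the times between $t$ and $t+\tau$. Then $\tau^{-1}(u(t+\tau)-u(t))=\nabla\cdot A_\tau+f_\tau$. By approximation, we may test this identity with the bounded function $\psi=g(x,u)\varphi$. Since $G$ is convex in $s$, we obtain for $\tau>0$
$$
\iint\frac{G(x,u(t+\tau))-G(x,u(t))}{\tau}\,\varphi\ge\iint f_\tau\psi-A_\tau\cdot\nabla\psi,
$$
and the opposite inequality for $\tau<0$. Move the difference quotient onto $\varphi$ and let $\tau\to0$ from both sides.
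\end{proof}

\begin{lem}\label{identity}
Let $u$ be a weak solution to \eqref{DSW}. Let $g\colon\R\to\R$ be bounded, nondecreasing, Lipschitz and piecewise $C^1$, with primitive $G$. Then for every Lipschitz function $\varphi\ge0$ with compact support,
$$
\iint g'(u)\,v^\alpha|Du|^p\varphi=\iint G(u)\,\partial_t\varphi-g(u)A\cdot\nabla\varphi+f\,g(u)\,\varphi.
$$
In particular, the left-hand side is finite.
\end{lem}

\begin{proof}
Apply Lemma \ref{chain} to $g(\max\{s,z(x)+\delta\})$. At $s=u$ this equals $g(u_\delta)$, so \eqref{udelta} makes it an eligible choice. As $\delta\downarrow0$ we have $g(u_\delta)\to g(u)$ uniformly. Up to a function of $x$ alone, which does not contribute, the primitive differs from $G(u)$ by at most $c\delta$.

On $\{v>\delta\}$ we have $A\cdot\nabla g(u_\delta)=g'(u)v^\alpha|Du|^p$, and monotone convergence applies. On $\{v\le\delta\}$ we have $|A\cdot\nabla g(u_\delta)|\le c|A||\nabla z|$. This function is locally integrable and vanishes a.e.\ on $\{v=0\}$. Hence the contribution of $\{v\le\delta\}$ tends to zero.
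\end{proof}

\section{Energy estimates}\label{energy}

In this section $u$ is a weak solution, $Q=Q_{\rho,\theta}\Subset\Omega_T$, and $-1\le z\le0$ in $B_\rho$. We treat upper and lower bounds together. Fix $h>0$ and a level $k_o$, and consider one of the two cases
\begin{align*}
(+)\qquad &U:=(u-k_o)/h,\quad F:=f_+/h,\quad k_o\ge0,\quad L\in\mathbb N\text{ arbitrary},\\
(-)\qquad &U:=(k_o-u)/h,\quad F:=f_-/h,\quad k_o\ge4h,\quad L=1.
\end{align*}
We assume that $F\in L^{q,\ell}(Q)$. Theorem \ref{main} needs only the case $(+)$ with $k_o=0$ and $h=1$.

Fix an admissible $S$ and put
$$
r:=\min\{S,S+1-m\}\ge\beta+1,\qquad R:=r-1+\gamma+\frac{rp}{n},\qquad s:=\frac R{r-1}.
$$
Then
\begin{equation}\label{exponents}
\max\{r,r-1+m\}=S\le R+\alpha,\qquad \frac1{s'}-\frac1q=\frac1{q'}-\frac1s=\frac1{\ell R}.
\end{equation}
The inequality is clear for $m\ge1$, while for $m<1$ we have $R+\alpha-S=\lambda_S/n$. The last identity follows from $R-(r-1)q'=\gamma+\frac pn=q'/\ell$. Constants $c$ may depend on $n,\alpha,\gamma,S,k_o,h$, but not on $L$, $\rho$ or $\theta$.

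Set $a:=h^{p-2}v^\alpha$ and $DU:=\pm Du/h$. In case $(+)$ we have $hU\le v\le hU+k_o+1$. In case $(-)$ we have $U\le c$, and also $v\le k_o+1$ on $\{U>1\}$ and $v\ge h$ on $\{U<3\}$. In both cases, therefore,
\begin{equation}\label{weight}
a\le cU^\alpha\ \text{ on }\{U>1\},\qquad U^\alpha\le ca\ \text{ on }\{1<U<L+2\}.
\end{equation}

Let $k\in[1,2]$, $w:=(U-k)_+$ and $\hat w:=\min\{w,L\}$. Since $\hat w$ is a Lipschitz function of $\max\{u,h\}$, it has the weak gradient $\chi_{\{0<w<L\}}DU$. Let $\zeta\colon Q\to[0,1]$ be Lipschitz and vanish near the lateral boundary. For $t_1\in(t_o-\theta,t_o+\theta)$ write $Q':=B_\rho\times(t_1,t_o+\theta)$ and
$$
X:=\int_{B_\rho}(w^r\zeta^p)(\cdot,t_1)\d x+\iint_{Q'\cap\{U>k\}}U^\alpha w^{r-1+\gamma}|\nabla\zeta|^p+w^r|\partial_t\zeta|.
$$

\begin{lem}[Caccioppoli estimate]\label{cacc}
Let $W:=\hat w\,\zeta^{p/(r-1)}$ and $b\in\{r-1+\gamma,\,r-1+m\}$. Then for a.e.\ $t_1$,
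$$
\sup_{t>t_1}\int_{B_\rho}W^r\d x+\iint_{Q'}|\nabla W^{b/p}|^p\le cX+c\iint_{Q'}FW^{r-1}.
$$
\end{lem}

\begin{proof}
Let $\varepsilon:=(r-1)/\gamma$. Define $g(w):=(w^{-\varepsilon}+L^{-\varepsilon})^{-\gamma}$ for $w>0$ and $g(0):=0$, and let $G(w):=\int_0^wg$. For $w>0$ we have $g'=(r-1)w^{-\varepsilon-1}g^{p/\gamma}$. It follows that
\begin{gather*}
2^{-\gamma}\hat w^{r-1}\le g\le\hat w^{r-1},\qquad c^{-1}\hat w^r\le G\le w^r,\\
g^p(g')^{-\gamma}=(r-1)^{-\gamma}w^{r-1+\gamma},\qquad g'\ge c^{-1}w^{r-2}\ \text{ for }0<w<L.
\end{gather*}
Since $r>2$, the function $g$ is Lipschitz.

We apply Lemma \ref{identity} to $\pm g(w)/h$, which is a nondecreasing function of $u$. For $\varphi$ we take $\zeta^p$ times Lipschitz approximations of $\chi_{(t_1,t_2)}$. By Young's inequality,
$$
p\,g\,a|DU|^\gamma\zeta^\gamma|\nabla\zeta|\le\tfrac12g'a|DU|^p\zeta^p+c\,a\,w^{r-1+\gamma}|\nabla\zeta|^p\quad\text{on }\{w>0\}.
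$$
The first term on the right can be absorbed. Using \eqref{weight} and $g\zeta^p\le W^{r-1}$, and taking the supremum over $t_2$, we find
\begin{equation}\label{cacc1}
\sup_{t>t_1}\int_{B_\rho}\hat w^r\zeta^p\d x+\iint_{Q'\cap\{w>0\}}U^\alpha\hat w^{r-2}|\nabla\hat w|^p\zeta^p\le cX+c\iint_{Q'}FW^{r-1}.
\end{equation}
Now $W^r\le\hat w^r\zeta^p$. Moreover $W^{b/p}=\hat w^{b/p}\zeta^{b/(r-1)}$, where both exponents exceed $1$. On $\{w>0\}$ we have $U\ge\max\{1,\hat w\}$, and so
\begin{align*}
|\nabla W^{b/p}|^p&\le c\,\hat w^{b-p}|\nabla\hat w|^p\zeta^p+c\,\hat w^b|\nabla\zeta|^p\\
&\le cU^\alpha\hat w^{r-2}|\nabla\hat w|^p\zeta^p+cU^\alpha w^{r-1+\gamma}|\nabla\zeta|^p.
\end{align*}
The claim follows from \eqref{cacc1}.
\end{proof}

\begin{cor}\label{step}
Let $\Phi$ be the norm of $F$ in $L^{s'}(\{\zeta>0\}\cap\{U>k\})$. Then for a.e.\ $t_1$,
$$
\iint_{Q'\cap\{\zeta=1\}\cap\{U>k\}}U^\alpha w^R\le cX^{q'}+c\,\Phi^{\ell R}.
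$$
\end{cor}

\begin{proof}
The integral $I:=\iint_{Q'}W^R+W^{R+\alpha}$ is finite because $W\le L$. For both values of $b$ we use Lemma \ref{sobolev} with $\phi=W^{b/p}$ and the exponent $rp/b\ge1$. Together with Lemma \ref{cacc}, H\"older's inequality and \eqref{exponents}, this gives
$$
I\le c\big(X+\Phi I^{1/s}\big)^{q'}\le cX^{q'}+c\,\Phi^{q'}I^{1-\frac{q'}{\ell R}}.
$$
By Young's inequality, $I\le cX^{q'}+c\Phi^{\ell R}$. In case $(+)$ we let $L\to\infty$, and in case $(-)$ we use $w\le c\hat w$. It remains to note that $U^\alpha\le c(1+w^\alpha)$ on $\{U>k\}$.
\end{proof}

\section{Local boundedness of weak solutions}\label{bounded}

The iteration is contained in the following lemma, which will also be used in the next section.

\begin{lem}\label{DG}
In the setting of Section \ref{energy}, there is $\nu=\nu(n,\alpha,\gamma,S,k_o,h)>0$ such that the conditions
$$
\big(\rho^{-p}+\theta^{-1}\big)^q\iint_{Q\cap\{U>1\}}U^S\le\nu\qquad\text{and}\qquad\|F\|_{L^{q,\ell}(Q)}\le\nu
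$$
imply $U\le2$ a.e.\ in $\frac12Q$.
\end{lem}

\begin{proof}
Put $D:=\rho^{-p}+\theta^{-1}$. Let $Q_j$ be the cylinder obtained by multiplying $\rho$ and $\theta$ by $\frac12(1+2^{-j})$. Choose cut-off functions $\zeta_j$ with compact support in $Q_j$ such that $\zeta_j=1$ on $Q_{j+1}$ and $|\nabla\zeta_j|^p+|\partial_t\zeta_j|\le c2^{jp}D$. For levels $k_0=1$ and $k_{j+1}=k_j+d_j\le2$, with $d_j>0$ to be chosen, set
$$
Y_j:=\iint_{Q_j\cap\{U>k_j\}}U^S.
$$
We apply Corollary \ref{step} with $k=k_j$, $\zeta=\zeta_j$ and $t_1$ below the support of $\zeta_j$. By \eqref{exponents} we have $X\le c2^{jp}DY_j$. On $\{U>k_{j+1}\}$ we have $U-k_j\ge\frac12d_jU$, and hence $U^\alpha(U-k_j)^R\ge(\frac12d_j)^RU^S$. Therefore
\begin{equation}\label{recursion}
d_j^RY_{j+1}\le c_o\big(2^{jp}DY_j\big)^{q'}+c_o\|F\|_{L^{s'}(Q_j\cap\{U>k_j\})}^{\ell R},
\end{equation}
where $c_o$ does not depend on the choice of the levels.

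Define $\eta\in(0,1)$ by $2^{pq'}\eta^{p/n}=2^{-R}$, and let $y_j:=\nu D^{-q}\eta^j$. Let $F_j$ be the numbers from Lemma \ref{hardy} for the function $F\chi_Q$ and $b=s'$. We choose
$$
d_j:=\Big[\frac{c_o}\eta\big(\nu^{p/n}2^{-jR}+F_j^{\ell R}\big)\Big]^{1/R}.
$$
By Lemma \ref{hardy}, $\sum_jd_j\le c(\nu^{p/(nR)}+\nu^\ell)$. This is at most $1$ for small $\nu$, so all levels lie in $[1,2]$.

We claim that $Y_j\le y_j$ for all $j$. For $j=0$ this is the hypothesis. Suppose that it holds for $j$. Then $|Q_j\cap\{U>k_j\}|\le y_j$. Using $qp/n=q'$ and \eqref{exponents}, we get
$$
\big(2^{jp}DY_j\big)^{q'}\le y_j\,\nu^{p/n}2^{-jR},\qquad \|F\|^{\ell R}_{L^{s'}(Q_j\cap\{U>k_j\})}\le y_jF_j^{\ell R}.
$$
Now \eqref{recursion} and the choice of $d_j$ give $Y_{j+1}\le\eta y_j=y_{j+1}$, which proves the claim. Finally, $|\frac12Q\cap\{U>2\}|\le Y_j\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
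We first show that $v\in L^S_\loc$ for some admissible $S$. If $m\ge1$, we can take $S=\beta p$. If $\lambda_{\beta+1}<0$, the exponent in the hypothesis is admissible.

It remains to consider $m<1$ and $\lambda_{\beta+1}\ge0$, where we take $S=r=\beta+1$. The inequality $\lambda_{\beta+1}\ge0$ says precisely that $W^{1,p}_\loc\subset L^{(\beta+1)/\beta}_\loc$. Hence $v(\cdot,t_1)\in L^{\beta+1}_\loc(\Omega)$ for a.e.\ $t_1$. Fix a cylinder, and use \eqref{scaling} to arrange that $-1\le z\le0$ there. Apply Corollary \ref{step} with $U=u$, $k=1$ and $\zeta$ independent of time. Then $X$ is finite for a.e.\ $t_1$, because $U^\alpha w^{r-1+\gamma}\le v^{\beta p}$. Since $R+\alpha\ge S$, we conclude that $v\in L^S_\loc$.

Now let $S$ be any admissible exponent with $v\in L^S_\loc$, and let $Q=Q_{\rho,\theta}\Subset\Omega_T$. After subtracting a constant from $u$ and $z$, we have $\sup_{B_\rho}z=0$, so that $u\le v\le u+\osc_{B_\rho}z$. For $k>\osc_{B_\rho}z$ we apply Lemma \ref{DG} to $U(x,t)=k^{-1}u(x,k^{1-m}t)$, whose bed has values in $[-1,0]$. We use \eqref{scalingf} and the identity $S+1-m+(m-1)q=\lambda_S/p$. They show that the hypotheses of the lemma hold if
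\begin{equation}\label{condk}
\Big[\frac{1}{k^{S+1-m}\rho^{n+p}}+\frac1{k^{\lambda_S/p}\theta^q}\Big]\iint_{Q\cap\{v>k\}}v^S\le\frac\nu{2^q}\quad\text{and}\quad \|f_+\|_{L^{q,\ell}(Q)}\le\nu k^{\frac{nm+p}{n+p}}.
\end{equation}
In that case $u\le2k$ and $v\le3k$ a.e.\ in $\frac12Q$.

The integral in \eqref{condk} tends to zero as $k\to\infty$. So \eqref{condk} holds for large $k$, even if $\lambda_S=0$, and $v$ and $u=v+z$ are locally bounded. If $\lambda_S>0$, then \eqref{condk} holds for every $k$ larger than the right-hand side of \eqref{estimate}, with a suitable constant. This proves \eqref{estimate}.
\end{proof}

\section{Continuity of weak solutions}\label{continuity}

We first show that solutions with small data are close to solutions over a flat bed. In the next two lemmas all cylinders are centered at the origin.

\begin{lem}\label{compact}
Let $u_j\le1$ be weak solutions in $Q_{1,1}$ with data satisfying $\|z_j\|_{L^\infty}\to0$ and $\|f_j\|_{L^1}\to0$. Then a subsequence converges a.e.\ to a bounded weak solution $u$ with $z=0$ and $f=0$.
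\end{lem}

\begin{proof}
We may assume that $|z_j|\le\delta_j^2$, where $0<\delta_j\le\frac12$ and $\delta_j\to0$. Use Lemma \ref{identity} with $g(s)=s$ for $|s|\le2$ and $\varphi=\zeta^p$. By Young's inequality, $v_j^\alpha|Du_j|^p$ is bounded in $L^1_\loc$. Since
\begin{equation}\label{flux}
|A_j|^{p'}=v_j^{\alpha/\gamma}\,v_j^\alpha|Du_j|^p,
\end{equation}
the fields $A_j$ are bounded in $L^{p'}_\loc$.

Let $w_j:=\beta^{-1}\max\{u_j,\delta_j\}^\beta$. On $\{u_j>\delta_j\}$ we have $\ba(\nabla w_j)=(u_j/v_j)^\alpha A_j$ and $|v_j/u_j-1|\le\delta_j$. On the complement we have $\nabla w_j=0$ and $v_j\le2\delta_j$. In view of \eqref{flux},
\begin{equation}\label{error}
A_j-\ba(\nabla w_j)\to0\quad\text{in }L^{p'}_\loc.
\end{equation}
In particular, $\nabla w_j$ is bounded in $L^p_\loc$.

Let $u_j^\tau$ be the mollification of $u_j$ in space at scale $\tau$, and let $K\Subset Q_{1,1}$ be a cylinder. Since $|u_j-(\beta w_j)^{1/\beta}|\le2\delta_j$, the gradient bound gives
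$$
\|u_j^\tau-u_j\|_{L^1(K)}\le c(\tau^{1/\beta}+\delta_j).
$$
For fixed $\tau$, the equation shows that $u_j^\tau$ is bounded in $W^{1,1}(K)$ as a function of $(x,t)$. Hence $(u_j)$ is precompact in $L^1_\loc$. Along a subsequence, $u_j\to u\ge0$ and $w_j\to w:=\beta^{-1}u^\beta$ a.e., while $\nabla w_j\rightharpoonup\nabla w$ in $L^p_\loc$ and $A_j\rightharpoonup A$ in $L^{p'}_\loc$. The limit satisfies $\partial_tu=\nabla\cdot A$.

To identify $A$, we apply Lemma \ref{chain} to $u_j$ and to $u$. We use the bounded nondecreasing functions that send $u_j$ to $w_j$ and $u$ to $w$, and call their primitives $G_j$ and $G$. For every cut-off function $\varphi\ge0$,
\begin{align*}
\iint\varphi A_j\cdot\nabla w_j&=\iint G_j(u_j)\partial_t\varphi-w_jA_j\cdot\nabla\varphi+f_jw_j\varphi\\
&\to\iint G(u)\partial_t\varphi-wA\cdot\nabla\varphi=\iint\varphi A\cdot\nabla w.
\end{align*}
By \eqref{error} and the monotonicity of $\ba$, it follows that $\iint\varphi(A-\ba(\xi))\cdot(\nabla w-\xi)\ge0$ for every vector field $\xi\in L^p$. Minty's argument gives $A=\ba(\nabla w)$.
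\end{proof}

\begin{lem}\label{osc}
Assume \eqref{F}. For every $\omega>0$ there is $\delta=\delta(n,\alpha,\gamma,\omega)\in(0,\frac18]$ with the following property. If $u\le1$ is a weak solution in $Q_{1,1}$ with $|z|\le\delta$ and $\|f\|_{L^{q,\ell}}\le\delta$, then $\osc_{Q_{\delta,\delta}}u\le\omega$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $u_j$ for $\delta=1/j$, $j\ge8$. Subtracting $1/j$ from $u_j$ and $z_j$, we may assume that $-2/j\le z_j\le0$. By Lemma \ref{compact} and \eqref{F}, a subsequence converges a.e.\ to a continuous function $u\ge0$.

Let $h:=\omega/7$ and $k_o:=u(0,0)$. Choose $Q=Q_{\rho,\rho}\Subset Q_{1,1}$ such that $|u-k_o|<h$ in $Q$. The functions $U_j=\pm(u_j-k_o)/h$ are uniformly bounded, and $|Q\cap\{U_j>1\}|\to0$. Thus Lemma \ref{DG}, with any admissible $S$, gives $u_j\le k_o+2h$ in $\frac12Q$ for large $j$.

If $k_o\ge4h$, the same lemma gives $u_j\ge k_o-2h$ in $\frac12Q$. If $k_o<4h$, we use $u_j\ge-2/j$ instead. In both cases $\osc_{\frac12Q}u_j\le6h+2/j\le\omega$ for large $j$, a contradiction.
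\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The stated cases of \eqref{F} are those of Theorem \ref{flat}. Fix a compact subset of $\Omega_T$, and let $k>0$ bound $|u|+|z|$ near it. Around a point $(x_o,t_o)$ of this set we rescale by \eqref{scaling}, with $k_o=z(x_o)$ and small $\rho$. Then $\tilde u\le1$ in $Q_{1,1}$.

(i) As $\rho\to0$, the rescaled bed tends to zero uniformly. By \eqref{scalingf} and $\ell<\infty$, the rescaled source tends to zero in $L^{q,\ell}$. So Lemma \ref{osc} applies for every $\omega>0$. Hence the oscillation of $u$ vanishes at every point, and $u$ has a continuous representative.

(ii) Let $\delta$ be given by Lemma \ref{osc} for $\omega=\frac14$. Let $c_1\ge1$ bound the embedding of $L^\sigma(Q_{1,1})$ into $L^{q,\ell}(Q_{1,1})$. We choose $\rho$ small, independently of $(x_o,t_o)$, and drop the tildes. Then
\begin{equation}\label{small}
|z(x)|\le\delta|x|^\kappa\ \text{ in }B_1,\qquad\|f\|_{L^\sigma(Q_{1,1})}\le\delta/c_1.
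\end{equation}
Since $\sigma>q$, we can pick $\eta\in(0,\delta]$ such that
$$
\eta^\kappa\le\tfrac12,\qquad\vartheta:=2^{m-1}\eta^p\le\delta,\qquad2^{m-\frac{m-1}\sigma}\eta^{p-\frac{n+p}\sigma}\le1.
$$
By \eqref{scalingf}, each function $u_j(x,t):=2^ju(\eta^jx,\vartheta^jt)$ is a weak solution in $Q_{1,1}$ whose data satisfy \eqref{small}.

Put $Q_j:=Q_{\eta^j,\vartheta^j}$. Let $J\le\infty$ be maximal such that $u\le2^{-j}$ in $Q_j$ for all $j\le J$. Since $u\ge z$, we have $\osc_{Q_j}u\le2^{1-j}$ for $j\le J$.

Suppose that $J<\infty$. Then $\sup_{Q_{\delta,\delta}}u_J>\frac12$, and Lemma \ref{osc} gives $u_J\ge\frac14$ in $Q_{\delta,\delta}$. The corresponding depth $v_J$ lies in $[\frac18,2]$ there. By \eqref{udelta}, $u_J$ has the weak gradient $Du_J$, and it solves the equation of Theorem \ref{plaplace} with $a=v_J^\alpha$. For $j>J$ the cylinder $Q_j$ is mapped into $Q_{s,s}$ with $s=\delta^{j-J}$. Hence $\osc_{Q_j}u\le c\,2^{-J}\delta^{\kappa_1(j-J)}$.

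Whatever the value of $J$, we have shown that
$$
\osc_{Q_j}u\le c\max\{\tfrac12,\delta^{\kappa_1}\}^j\quad\text{for all }j.
$$
The constants do not depend on $(x_o,t_o)$, so $u$ is locally H\"older continuous.
\end{proof}

\section{Optimality}\label{optimal}

\begin{exa}[The bed]\label{exz}
For every $z\in W^{1,p}_\loc$, the dry state $u=z$ is a weak solution with $f=0$. So the boundedness, continuity and H\"older continuity of $z$ are necessary in Theorems \ref{main} and \ref{main2}.
\end{exa}

In the remaining examples $z=0$, and the origin is an interior point of the domain.

\begin{exa}[The source]\label{exf}
For all $\alpha,\gamma>0$ we construct an unbounded weak solution that lies in every $L^S_\loc$ with $S<\infty$, and whose source lies in $L^{q,\ell_1}$ for every $\ell_1>\ell$. In particular the source lies in $L^q$.

Let $\psi\in C_0^\infty(-1,1)$ be even, nonincreasing on $[0,1)$ and equal to $1$ on $[0,\frac12]$, with $|\psi'|^\gamma$ Lipschitz. Put $\rho_j=2^{-j}$, $\theta_j=\rho_j^pj^{p-2}$ and $Q_j=Q_{\rho_j,\theta_j}$, so that $Q_{j+1}\subset\frac12Q_j$. Define
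$$
u:=1+\sum_{j\ge1}\frac1j\,\psi\Big(\frac{|x|}{\rho_j}\Big)\psi\Big(\frac t{\theta_j}\Big),\qquad f:=\partial_tu-\nabla\cdot(u^\alpha\ba(\nabla u)).
$$
On $Q_j\setminus Q_{j+1}$ only the $j$-th term is nonconstant. There we have
$$
1\le u\le2+\log j,\qquad|\nabla u|\le\frac{c\,2^j}{j},\qquad|f|\le b_j:=c(2+\log j)^\alpha j^{-\gamma}2^{jp}.
$$
Since $|Q_j|=c\,2^{-j(n+p)}j^{p-2}$, we obtain $u\in L^S_\loc$ for all finite $S$, $\nabla u^\beta\in L^p$ and $f\in L^1$. Passing to the limit in the partial sums shows that $u$ is a weak solution. It is unbounded because $\sum1/j=\infty$. Finally, $b_j$ is increasing and $b_j|Q_j|^{1/q}=c(2+\log j)^\alpha j^{-1/\ell}$. Hence
$$
\|f\|_{L^{q,\ell_1}}^{\ell_1}\le c\sum_j(2+\log j)^{\alpha\ell_1}j^{-\ell_1/\ell}<\infty\qquad\text{for }\ell_1>\ell.
$$
\end{exa}

\begin{exa}[The integrability of the solution]\label{exS}
This example is known, see \cite[Section 5.2]{BDGLS}. Let $\lambda_{\beta+1}<0$. Then $m<1$, and $a:=p/(1-m)$ satisfies $a(\beta+1)<n$. The function
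$$
u=\big[(1-m)a^\gamma(n-a)(1-t)\big]^{\frac1{1-m}}|x|^{-a},\qquad t<1,
$$
solves \eqref{DSW} with $f=0$ for $x\ne0$, and its flux through $\partial B_\rho$ is $O(\rho^{n-a})$. Moreover $\nabla u^\beta\in L^p_\loc$, because $(a\beta+1)p=a(\beta+1)<n$. So $u$ is an unbounded weak solution. It lies in $L^S_\loc$ whenever $aS<n$, that is, whenever $\lambda_S<0$.
\end{exa}

\begin{exa}[Discontinuous solutions]\label{exF}
Let $\gamma<\frac{n-1}{n+1}$ and $m>m_*$, with $\mu$ and $m_*$ as in \eqref{mstar}. Following the self-similar approach of \cite{CHSL}, we look for a solution with $f=0$ of the form $u=U(\xi)$, where $\xi=|x|(-t)^{-1/p}$ and $t<0$. We require $U=0$ for $\xi\le1$ and $U'>0$ for $\xi>1$. With $J:=\xi^{n-1}U^\alpha(U')^\gamma$, the equation becomes $J'=\xi^nU'/p$ with $J(1)=0$. Taking $U$ as the independent variable, this reads
$$
\xi(U)=1+\int_0^U\Big(\frac{\xi(s)^{n-1}s^\alpha}{J(s)}\Big)^{1/\gamma}\d s,\qquad J(U)=\frac1p\int_0^U\xi(s)^n\d s.
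$$
As $m>1$, the function $s^{(\alpha-1)/\gamma}$ is integrable at $0$. The contraction principle therefore gives a solution for small $U$, and $\xi-1\sim cU^{(m-1)/\gamma}$.

Put $b:=\xi U'/U$ and $y:=\xi J'/J-b=b\big(U\xi^n/(pJ)-1\big)>0$. The asymptotics above give $y\to y_o:=n\gamma/(m-1+\gamma)$ as $\xi\downarrow1$. The condition $m>m_*$ is equivalent to $y_o<n-\mu$. We differentiate the identities $J=\xi^{n-p}U^mb^\gamma$ and $y+b=\xi^nUb/(pJ)$ logarithmically. With a dot for $\xi\frac{\mathrm d}{\mathrm d\xi}$, this yields
$$
\gamma\,\frac{\dot b}b=y-(n-p)-(m-1)b,\qquad\dot y=\frac{1-\gamma}\gamma\,y\,(y-n+\mu)+nb\Big(1-\frac y{y_o}\Big).
$$
At $y=n-\mu$ we would have $\dot y<0$, so $y<n-\mu$ throughout. Consequently $\dot b/b\le(p-\mu)/\gamma=-\mu$. The solution thus exists for all $\xi>1$, and $b=O(\xi^{-\mu})$ as $\xi\to\infty$. Since $\dot U/U=b$, the limit $U(\infty)$ is finite.

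Extend $u$ by $U(\infty)$ to $t\ge0$. Then $u$ and its flux are continuous away from the origin. Also $|\nabla u^\beta|=\beta U^\beta b/|x|\le c/|x|$, which lies in $L^p_\loc$ because $p<n$. Cutting off the cylinder $Q_{\rho,\rho^p}$ produces an error $O(\rho^n)$ in the weak formulation, so $u$ is a bounded weak solution across the origin. It vanishes for $|x|^p<-t$ and equals $U(\infty)>0$ for $t>0$. Hence \eqref{F} fails.
\end{exa}

\end{document}
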